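\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{{\cal H}}
\newcommand{\ta}{{\rm a}}
\newcommand{\tn}{{\rm n}}
\newcommand{\tg}{{\rm g}}
\allowdisplaybreaks

\begin{document}

\title{Charmonium Production by Two Reggeized Gluons at Next-to-Leading Order:
the ${}^1S_0$ Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop correction to the fusion of two reggeized gluons into
a heavy-quark pair in the color-singlet or color-octet ${}^1S_0$ state of
non-relativistic QCD. The dependence on both gluon virtualities, the transverse
momentum of the pair, and the quark mass is kept exactly. The real part of the
vertex is obtained in closed form, in terms of logarithms, dilogarithms, and two
types of ordinary scalar triangle integrals. Together with gluon emission, it
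gives a finite next-to-leading-order partonic cross section for the central
production of $\eta_c$ mesons and for the ${}^1S_0^{(8)}$ channel of $J/\psi$
and $\psi'$ production in the $k_T$-factorization approach. The known one-loop
constants of the collinear parton model are recovered for vanishing
virtualities. For large and nearly opposite gluon transverse momenta, the
relative correction grows linearly with the virtuality.
\end{abstract}

\maketitle

\section{Introduction}

In non-relativistic QCD (NRQCD) \cite{NRQCD}, a quarkonium cross section is a
sum of short-distance coefficients multiplied by non-perturbative matrix
elements (NMEs). At high energy, the coefficients may be evaluated in the
$k_T$-factorization approach \cite{KT}. The incoming partons are then reggeized
gluons $R$, whose gauge-invariant couplings follow from Lipatov's effective
action \cite{Lipatov}.

Kniehl, Vasin, and Saleev \cite{KVS} obtained the leading-order (LO) squared
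amplitudes of $R+R\to\HH$ for the charmonium states $\HH$ and fitted the NMEs to
Tevatron data. They identified the missing next-to-leading-order (NLO)
corrections as a main limitation. These corrections are known for two on-shell
gluons \cite{PCGMM}. Nefedov \cite{Nef1,Nef2} calculated the $S$-wave one-loop
amplitudes with one reggeized and one on-shell gluon, and Fucilla {\it et al.}
\cite{Fucilla} completed the corresponding forward impact factors. For two
off-shell gluons, the recent analysis of Ref.~\cite{Prokhorov} includes the
tree-level part of the NLO correction. The one-loop vertex for this case was
singled out in Ref.~\cite{Nef1} as the one most needed at hadron colliders. To
our knowledge, it has not been calculated for any NRQCD channel.

Here, we calculate it for
\begin{equation}
R(k_1)+R(k_2)\to Q\bar Q[{}^1S_0^{(1,8)}](p).
\label{eq:proc}
\end{equation}
We take the rapidity factorization of the effective action as given, as is done
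in Refs.~\cite{Nef2,Fucilla}. The ${}^3S_1$ and ${}^3P_J$ channels are not
treated, and no fit to data is made.

Sections~\ref{sec:kt} and \ref{sec:nrqcd} define the vertex and its spin and
color projections. The result is stated in Sec.~\ref{sec:res} and derived in
Secs.~\ref{sec:qcd} and \ref{sec:ind}. Its limits are compared with the
literature in Sec.~\ref{sec:lim}. Gluon emission is added in
Sec.~\ref{sec:xs}, and we summarize in Sec.~\ref{sec:con}.

\section{\label{sec:kt}The $k_T$-factorization approach at one loop}

We use units in which the quark mass is $m=1$, so that the pair has mass $M=2$.
Let $n_{1,2}$ be light-like vectors along the beams, with $n_1\cdot n_2=2$,
$l^-=n_1\cdot l$, and $l^+=n_2\cdot l$. Then $k_1^-=k_2^+=0$ and
$k_i^2=-t_i=-|{\bf k}_{iT}|^2$. We define
\begin{gather}
P=\frac p2,\qquad q=P-k_1,\qquad \Delta=1-q^2=2+\frac{t_1+t_2}2,\qquad
\tau=\frac{M_T^2}{M^2}=P^+P^-,\nonumber\\
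\kappa_i=\frac{t_i-t_j}4,\qquad \varrho_i=\frac{t_i}{2\Delta},\qquad
b=\Delta-1,\qquad G=b+\kappa_1^2 ,
\end{gather}
where $M_T^2=M^2+|{\bf p}_T|^2$ and $j$ is always the index different from $i$.
Note that $P\cdot q=\kappa_1$. In $d=4-2\ep$ dimensions, we write
\begin{equation}
\int_l=\int\frac{d^dl}{i\pi^{d/2}r_\Gamma},\qquad
r_\Gamma=\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
\end{equation}
A factor $1/r_\Gamma$ is understood in all parametric integrals, so that
$\Gamma(1+\ep)$ counts as $1+\zeta_2\ep^2$, with $\zeta_2=\pi^2/6$. One-loop
terms are given relative to the Born term, in units of $a_s=\alpha_s/(4\pi)$ and
up to ${\cal O}(\ep)$. The scale $\mu$ is set to $m$ in the derivation. The
variable $u$ always runs from 0 to 1, and $\bar u=1-u$.

A reggeized gluon of color $c$ acts as a gluon with polarization $e_i=n_i$. It
can also turn into two gluons, with colors $A,B$ and momenta $q_A+q_B=k_i$,
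through the induced vertex \cite{Lipatov}
\begin{equation}
ig\,k_i^2\,(F^c)_{AB}\,\frac{n_i^\mu n_i^\nu}{n_i\cdot q_A},\qquad
(F^c)_{AB}=-if^{cAB}.
\label{eq:ind}
\end{equation}
The pole is a principal value, which selects negative signature \cite{Hent}.

As for gluon production \cite{FL}, the correction ${\cal V}$ to the vertex is
defined by the multi-Regge limit of the amplitude of $a+b\to a'+\HH+b'$,
\begin{equation}
{\rm Re}\,\frac{{\cal A}}{{\cal A}_0}=1+a_s\left[c_a(t_1)+c_b(t_2)
+\omega(t_1)(y_{a'}-y)+\omega(t_2)(y-y_{b'})+{\cal V}\right].
\label{eq:def}
\end{equation}
Here, $y$ is the rapidity of the pair and $\omega(t)=2C_At^{-\ep}/\ep$ is the
gluon trajectory. The impact factors $c_{a,b}$ are fixed by the elastic
amplitude, whose correction has the real part $c_a+c_b+\omega\ln(s/t)$. Only
real parts enter an NLO cross section.

We assign loop momenta with $|l^-|<\delta_1$ to parton $a$ and those with
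$|l^+|<\delta_2$ to parton $b$. The limit $\delta_i\to0$ is taken at fixed
$\ep<0$. By rapidity factorization, these two sectors are the same in both
amplitudes, so that the elastic amplitude can be used to eliminate them. This is
the subtraction idea of Ref.~\cite{HSV}, with a different regulator.

We work in the background Feynman gauge \cite{BFM}. A background gluon attached
to a quantum gluon of momentum $\ell$ then inserts $F^c{\cal W}^{(i)}$, with
\begin{equation}
{\cal W}^{(i)}_{\nu\mu}=e_i\cdot(2\ell+k_i)\,g_{\nu\mu}
+2(k_{i\nu}e_{i\mu}-e_{i\nu}k_{i\mu}),
\end{equation}
in the same normalization in which it inserts $T^c\hat e_i$ on a quark line.
Since $n^\nu{\cal W}_{\nu\mu}n^\mu=0$, the two gluons from vertex
(\ref{eq:ind}) cannot merge into a background gluon. The self-energy is
\cite{PT}
\begin{equation}
\Pi(t)=\beta_0\left(\frac1\ep-\ln t\right)+\frac{67}9C_A-\frac{10}9n_f
+4\int du\,u\bar u\ln(1+u\bar ut),
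\end{equation}
where $\beta_0=11C_A/3-2n_f/3$ and the heavy-quark loop is subtracted at zero
momentum.

The central sector of the elastic amplitude consists of $\Pi(t)$ and the diagram
with two induced vertices, which equals $-C_At\int_l[l^+l^-l^2(k-l)^2]^{-1}$. We
combine the propagators, put $U=u\bar ut$, and integrate over ${\bf l}_T$. At
fixed $\nu=|l^+l^-|$, the rapidity integral gives $2\ln[\nu/(\delta_1\delta_2)]$.
The rest follows by expanding
\begin{equation}
\int_0^\infty d\nu\,\nu^{\eta-1}\left[(U-\nu-i0)^{-1-\ep}-(U+\nu)^{-1-\ep}\right]
=(e^{i\pi\eta}-1)B(\eta,1+\ep-\eta)\,U^{\eta-1-\ep}
\end{equation}
through ${\cal O}(\eta)$. The real part of the diagram is
$\omega(t)\{\ln[t/(\delta_1\delta_2)]+1/\ep+\ep\zeta_2\}$. The sector of parton
$a$, which depends on $\delta_1$ only through $p_a^+\delta_1$, therefore equals
\begin{equation}
c_a-\frac{\Pi}2+\omega\left[\ln\frac{p_a^+\delta_1}t-\frac1{2\ep}
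-\frac{\ep\zeta_2}2\right].
\end{equation}
With $y_{a'}-y=\ln[p_a^+p^-/(M_T\sqrt{t_1})]$, Eq.~(\ref{eq:def}) becomes
\begin{equation}
{\cal V}={\rm Re}\,{\cal D}+\sum_i\left\{\frac{\Pi(t_i)}2+\omega(t_i)
\left[\ln\xi_i+\frac12\ln\frac\tau{t_i}-\frac1{2\ep}-\frac{\ep\zeta_2}2\right]
\right\},
\label{eq:master}
\end{equation}
where $\xi_1=\delta_1/P^-$, $\xi_2=\delta_2/P^+$, and ${\cal D}$ is the sum of
the central diagrams of process (\ref{eq:proc}) without gluon self-energies.

\section{\label{sec:nrqcd}NRQCD formalism}

Both heavy quarks have momentum $P$. Setting their relative momentum to zero
before the loop integration removes the Coulomb singularity and leaves the
short-distance coefficient. Up to normalization, a Dirac string $Z$ is projected
on the ${}^1S_0$ state by
\begin{equation}
[\![Z]\!]={\rm Tr}[\gamma_5(\hat P+1)Z],\qquad
\langle abcd\rangle={\rm Tr}[\gamma_5\hat a\hat b\hat c\hat d],
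\end{equation}
where the projector and the external vectors are four dimensional. The color
projector is ${\cal C}=1$ for the singlet and ${\cal C}=T^c$ for the octet. The
respective Casimir values are $C_\HH=0$ and $C_\HH=C_A$.

Each of the two Born diagrams has the kinematic factor $-{\cal E}/\Delta$, with
${\cal E}=\langle Pe_1qe_2\rangle$. In the normalization of Ref.~\cite{KVS},
\begin{equation}
\overline{|{\cal A}_0|^2}=2c\,\pi^2\alpha_s^2\,
\frac{\langle{\cal O}^\HH[{}^1S_0^{(1,8)}]\rangle}{M}\,
\frac{M_T^4\sin^2\varphi}{(M^2+t_1+t_2)^2},
\end{equation}
where $\varphi$ is the angle between ${\bf k}_{1T}$ and ${\bf k}_{2T}$, and
$c=2/9$ ($5/12$) for the singlet (octet).

The only parity-odd structure available is ${\cal E}$. This has three
consequences. A single gluon cannot produce the pair. Two gluons that are both
polarized along $n_i$ cannot produce it either, which removes the higher induced
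vertices. Finally, a diagram and its image under reversal of the quark line have
the same kinematic factor, so that only the Born color structure
${\rm Tr}[\{T^{c_1},T^{c_2}\}{\cal C}]$ survives.

The remaining diagrams are the following.
\begin{itemize}
\item Without induced vertices, there are the quark self-energy $S$, the abelian
and non-abelian corrections $V_i^\ta$ and $V_i^\tn$ to the vertex of gluon $i$,
and three boxes. In the boxes, a gluon connects the outgoing quarks and absorbs
neither background gluon ($B^0$), gluon $i$ ($B_i^1$), or both ($B^2$).
\item With the induced vertex of $R(k_i)$, both of its gluons end on the quark
line. Gluon $j$ attaches to that line outside them ($E_i^0$) or between them
($E_i^1$), or to one of them ($E_i^2$).
\item With both induced vertices ($E^{12}$), one gluon connects the two vertices
and the other two produce the pair.
\end{itemize}
Their color weights follow from
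\begin{align}
(F^c)_{AB}T^AZT^B&=T^AZT^AT^c-T^AZT^cT^A,\nonumber\\
{\rm Tr}[T^AZT^A{\cal C}]&=(C_F-C_\HH/2)\,{\rm Tr}[Z{\cal C}],\nonumber\\
(F^{c_1}F^{c_2})_{AB}{\rm Tr}[\{T^A,T^B\}{\cal C}]
&=(C_A-C_\HH/2)\,{\rm Tr}[\{T^{c_1},T^{c_2}\}{\cal C}] .
\end{align}
We normalize each diagram to one Born diagram. All diagrams come in mirror pairs
except $B_i^1$ and $E_i^1$, which thus receive a factor $1/2$. With the on-shell
wave-function renormalization $\delta Z=-3/\ep-4$, we have
\begin{align}
{\cal D}={}&C_F(S+\delta Z)+\left(C_F-\frac{C_A}2\right)\sum_iV_i^\ta
+\left(C_F-\frac{C_\HH}2\right)B^0+\frac{C_A}2\sum_i(V_i^\tn+E_i^0)\nonumber\\
&+\frac{C_\HH-C_A}4\sum_i(B_i^1+E_i^1)
+\left(C_A-\frac{C_\HH}2\right)\Bigl(B^2+\sum_iE_i^2+E^{12}\Bigr).
\label{eq:color}
\end{align}

\section{\label{sec:res}Charmonium production by reggeized gluons at one loop}

We abbreviate
\begin{equation}
L=\ln\Delta,\qquad \lambda=\frac{\Delta L}b,\qquad
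\theta_i=2\,{\rm arsinh}\frac{\sqrt{t_i}}2,\qquad
h_i=\theta_i\sqrt{1+\frac4{t_i}} .
\end{equation}
Two types of scalar triangle integrals occur, both of which are standard sums of
dilogarithms \cite{PV}. With $w_i=1+u\bar ut_i$ and
$\tilde w_i=\bar u\Delta+ut_i$, they read
\begin{align}
C_i^\ta&=C_0(1,-t_i,q^2;0,1,1)=-\int du\,\frac{\ln(u\Delta/w_i)}{u\Delta-w_i},
\nonumber\\
C_i^\tn&=C_0(1,q^2,-t_i;0,1,0)
=-\int du\,\frac{\ln(\tilde w_i/\bar u^2)}{\tilde w_i-\bar u^2}.
\end{align}
We also need
\begin{align}
\Omega_i^\ta&=-\frac{\Delta C_i^\ta+(1-\kappa_i)h_i+\kappa_i\lambda}{2G},\qquad
\Omega_i^\tn=\frac{t_iC_i^\tn+(1-\kappa_i)\ln t_i+\kappa_i\lambda}{2G},
\nonumber\\
\Phi_i&=\frac{\lambda-h_j-\Delta\Omega_j^\ta-t_i\Omega_i^\tn}{1-\kappa_i},\qquad
\Theta_i=\frac{\ln\varrho_i\ln\tau+\Li(1-1/\varrho_i)}{1-\varrho_i},\nonumber\\
N_i&=\int du\,\frac{\varrho_i\bar u\ln(\tau/u)}{(\tau+u)(u+\varrho_i\bar u)}
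\nonumber\\
&=\frac{\varrho_i}{\varrho_i-\tau(1-\varrho_i)}\left\{(1+\tau)
\left[\ln\tau\ln\left(1+\frac1\tau\right)-\Li\left(-\frac1\tau\right)\right]
+\Theta_i\right\}.
\end{align}
The apparent poles of $\Phi_i$ and $N_i$ are removable.

Our main result, after $\overline{\rm MS}$ renormalization of $\alpha_s$ with
$n_f$ light flavors, is
\begin{equation}
{\cal V}=C_Ff_F+C_Af_A+C_\HH\left[(\ln\tau-1)\left(\frac1\ep+\ln\mu^2\right)
+f_\HH\right]+\frac12\sum_i\bar\Pi(t_i).
\label{eq:result}
\end{equation}
Here, $\bar\Pi$ is $\Pi$ with $1/\ep$ replaced by $\ln\mu^2$, and
\begin{align}
f_F&=-4-\frac\Delta b+\frac{b^2+6b+1}{b^2}L+B+V_1+V_2,\nonumber\\
f_A&=\ln\tau\ln\frac{\Delta^4}{\tau t_1t_2}+W
+\sum_i\left(\frac{Y_i-V_i}2-\frac{X_i}4\right),\nonumber\\
f_\HH&=\frac12\ln^2\tau-2L\ln\tau-\frac{B+W}2+\frac{X_1+X_2}4,
\end{align}
with
\begin{align}
V_i={}&2(2+t_i)C_i^\ta-2\lambda+3h_i+3\Delta\Omega_i^\ta,\nonumber\\
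B={}&-4-4L+\Delta\lambda+\sum_i\left[\left(\frac{2t_i}\Delta-\frac\Delta2\right)h_i
-\Delta C_i^\ta-\Delta(1-\kappa_i)\Omega_i^\ta\right],\nonumber\\
Y_i={}&2+3\zeta_2-3\lambda+4\ln t_i+4(1-\kappa_i)C_i^\tn
+(t_i-4\Delta)\Omega_i^\tn,\nonumber\\
X_i={}&6\zeta_2+2\theta_j^2-4\Delta C_j^\ta+3\Delta\Phi_i,\nonumber\\
W={}&(\Delta-2)\zeta_2-\Delta\Li\left(1-\frac1\tau\right)
+\Delta\left[2\lambda-\ln(t_1t_2)\right]\nonumber\\
&+\sum_i\left\{2\Delta\left[(1-\kappa_i)\Omega_i^\tn-C_i^\tn\right]
+2\Theta_i+\frac{t_j}2N_i\right\}.
\end{align}
The singlet vertex is finite. The single pole of the octet vertex cancels
against soft-gluon emission in Sec.~\ref{sec:xs}. The function $f_F$ is the QCD
correction to the two-photon form factor of the $\eta_c$ meson (see, {\it e.g.},
Ref.~\cite{FJS}). The new information lies in $f_A$ and $f_\HH$.

\section{\label{sec:qcd}Diagrams without induced vertices}

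Each of these diagrams is a multiple of ${\cal E}$ for any $e_{1,2}$. We may
therefore take $e_1$ and $e_2$ orthogonal to $P$, to $q$, and to each other. We
write $l=\alpha P+\beta q+l_\perp$ and $d_k=(l+k)^2-1$, and we display the case
$i=1$. The case $i=2$ follows by $P\to-P$.

For a string $Z$ made of $\hat P$ and $\hat q$, we have
$[\![\hat e_1Z\hat e_2]\!]={\cal E}\,\chi[Z]$, where $\chi[1]=0$,
$\chi[\hat q]=1$, and $\chi[Z\hat P]=-\chi[\hat PZ]=\chi[Z]$. The quark
self-energy is
$\Gamma(\ep)\int du\,[d-(d-2)\bar u\hat q][u(u+\bar u\Delta)]^{-\ep}$.
Subtracting its value at $\hat q=1$ and inserting it into the Born diagram gives
\begin{equation}
S=-\frac1\ep-\frac\Delta b+\frac{b^2+6b+1}{b^2}L .
\end{equation}

With $\Sigma_k=\hat k+\hat l+1$, the strings of the other diagrams are
\begin{align}
V_1^\ta&:\ \gamma^\nu\Sigma_P\hat e_1\Sigma_q\gamma_\nu(\hat q+1)\hat e_2,&
V_1^\tn&:\ \gamma^\nu\Sigma_P\gamma^\mu(\hat q+1)\hat e_2\,{\cal W}^{(1)}_{\nu\mu},
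\nonumber\\
B^0&:\ \gamma^\nu\Sigma_P\hat e_1\Sigma_q\hat e_2\Sigma_{-P}\gamma_\nu,&
B_1^1&:\ \gamma^\nu\Sigma_P\hat e_2\Sigma_{-q}\gamma^\mu\,{\cal W}^{(1)}_{\nu\mu},
\nonumber\\
B^2&:\ \gamma^\nu\Sigma_P\gamma^\mu\,({\cal W}^{(1)}{\cal W}^{(2)})_{\nu\mu},
\end{align}
where the first term of ${\cal W}^{(i)}$ is $-2(e_i\cdot l)g_{\nu\mu}$. The
four-gluon vertex does not contribute: its symmetric part vanishes in the trace,
and its antisymmetric part vanishes upon integration. After averaging over the
direction of $l_\perp$, the traces give
\begin{align}
V_1^\ta&=-2+2\int_l\frac{2+t_1+d_P+d_q-l^2-l_\perp^2+\Delta\beta}{l^2d_Pd_q},
\nonumber\\
V_1^\tn&=\int_l\frac{2l_\perp^2+8-4(1+\kappa_1)(1+\alpha+\beta)}{l^2(l+k_1)^2d_P},
\nonumber\\
B^0&=-\Delta\int_l\frac{-4+2l^2(1+\beta)-4\alpha\,P\cdot l}{l^2d_Pd_{-P}d_q},
\nonumber\\
B_1^1&=-\Delta\int_l\frac{2(4+t_2)+2d_P+2d_{-q}-6l_\perp^2}{l^2(l+k_1)^2d_Pd_{-q}},
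\nonumber\\
B^2&=-\Delta\int_l\frac{8l_\perp^2-4\Delta\beta}{l^2(l+k_1)^2(l+p)^2d_P}.
\end{align}
The constant $-2$ comes from the ${\cal O}(\ep)$ part of
$\gamma^\nu\cdots\gamma_\nu$. In the boxes, only the term $-4$ of $B^0$
diverges, and its coefficient is exact in $d$.

All boxes split into triangles, because
\begin{gather}
d_P+d_{-P}=2l^2,\qquad l^2+(l+k_1)^2-d_P-d_{-q}=2(1-\kappa_1),\nonumber\\
l^2+(l+p)^2-2d_P=4 .
\label{eq:pf}
\end{gather}
The triangles are of three types. Their denominators, the corresponding Feynman
parameters, and their polynomials are
\begin{align}
\ta&:\ (d_P,d_q,l^2)\to(x,x',z),&U&=x^2+x'^2+(2+t_i)xx'+\Delta x'z,\nonumber\\
\tn&:\ (d_P,(l+k_1)^2,l^2)\to(x,y,z),&U&=x^2+\Delta xy+t_iyz,\nonumber\\
\tg&:\ ((l+k_1)^2,l^2,(l+p)^2)\to(y,z,z'),&U&=t_1yz+t_2yz'-4zz'-i0 .
\label{eq:tri}
\end{align}
We denote the triangle with numerator $f$ by $\langle f\rangle$, and
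$\langle1\rangle$ by $C^{\ta,\tn,\tg}$.

We have $G\beta=\kappa_1P\cdot l-q\cdot l$ and $\alpha=P\cdot l-\kappa_1\beta$,
and the scalar products are differences of denominators up to constants.
Removing a denominator leaves a bubble $1/\ep+2-\phi$, where $\phi=0$,
$\lambda$, $h_i$, $\ln t_i$, and $\ln(-4-i0)$ for the pairs $(l^2,d_P)$,
$(l^2,d_q)$, $(d_P,d_q)$, $(l^2,(l+k_i)^2)$, and $(l^2,(l+p)^2)$, respectively.
The Passarino-Veltman reduction \cite{PV} then yields
$\langle\beta\rangle_{\ta,\tn}=\Omega^{\ta,\tn}$ and
\begin{align}
2\langle P\cdot l\rangle_\ta&=h-\lambda,&
2\langle l_\perp^2\rangle_\ta&=1/\ep+2-h-\Delta\Omega^\ta,\nonumber\\
2\langle P\cdot l\rangle_\tn&=\lambda-\ln t,&
2\langle l_\perp^2\rangle_\tn&=1/\ep+2-\lambda+t\,\Omega^\tn,\nonumber\\
&&\langle2l_\perp^2-\Delta\beta\rangle_\tg
&=1/\ep+2-2C^\tg-\tfrac12\ln(t_1t_2).
\end{align}

The Coulomb box becomes
$B^0=\Delta\sum_i[2I_i-\langle1+\alpha+\beta\rangle_{\ta,i}]$, where $I_i$ is
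the triangle of type a with a doubled gluon propagator. With
$(x,x',z)=(\sigma\bar u,\sigma u,1)/(1+\sigma)$, it reads
\begin{align}
I_i&=\Gamma(2+\ep)\int du\int_0^\infty d\sigma\,
\frac{\sigma^{-1-\ep}(1+\sigma)^{2\ep}}{(\sigma w_i+u\Delta)^{2+\ep}}\nonumber\\
&=\frac1{\Delta^2}\left[\left(1+\frac{t_i}2\right)\left(\frac1\ep-2L\right)
+t_ih_i\right]-\frac1\Delta .
\end{align}
Indeed, replacing $(1+\sigma)^{2\ep}$ by 1 gives
$\Gamma(-\ep)\Gamma(2+2\ep)\Delta^{-2-2\ep}\int du\,u^{-2-2\ep}w_i^\ep$, which
is the first term. The difference is of order $\ep$, except for the pole from
the corner $\sigma,u\to0$, which supplies $-1/\Delta$.

Introducing $D_i=(C_j^\ta-C_i^\tn)/(1-\kappa_i)$, we obtain
\begin{align}
V_i^\ta&=\frac1\ep+V_i,\qquad B^0=\frac2\ep+B,\nonumber\\
V_i^\tn&=\frac1\ep+2-3\lambda+4\ln t_i+2\Delta C_i^\tn+(t_i-4\Delta)\Omega_i^\tn,
\nonumber\\
B_i^1&=-\Delta\left[4C_i^\tn+2(4+t_j)D_i-3\Phi_i\right],\nonumber\\
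B^2&=\Delta\Bigl[2\lambda-\ln(t_1t_2)-4C^\tg+2\sum_i(1-\kappa_i)\Omega_i^\tn\Bigr].
\label{eq:qcd}
\end{align}
In $V_i^\tn$, we eliminated $\kappa_i^2=G-b$ using the definition of
$\Omega_i^\tn$.

\section{\label{sec:ind}Diagrams with induced vertices}

\subsection{One induced vertex}

Let $n=n_1$, and let the two gluons have momenta $-l$ and $l+k_1$. The result is
again a multiple of ${\cal E}$, so that we may take $e_2$ orthogonal to $P$,
$q$, and $n$. The strings are
\begin{equation}
\hat n\Sigma_P\hat n(\hat q+1)\hat e_2,\qquad
\hat n\Sigma_P\hat e_2\Sigma_{-q}\hat n,\qquad
-\hat n\Sigma_P\gamma^\nu{\cal W}^{(2)}_{\nu\mu}n^\mu ,
\end{equation}
where the last sign comes from color. They give
\begin{equation}
\left(E_1^0,E_1^1,E_1^2\right)=-t_1\int_l\frac{2\,n\cdot P}{(n\cdot l)\,l^2(l+k_1)^2d_P}
\left(\frac{n\cdot(P+l)}{n\cdot P},\,-\frac{\Delta(1+\alpha-\beta)}{d_{-q}},\,
-\frac{2\Delta\beta}{(l+p)^2}\right).
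\end{equation}
Since $n^2=0$, any function of $n\cdot l$ is simply evaluated at the
Feynman-shifted momentum. A numerator $l^\mu$ produces in addition a term along
$n^\mu$, which drops out of the traces. Thus, $\alpha$ and $\beta$ take their
shifted values. Writing
$\langle f\rangle=-\Gamma(1+\ep)\int d^2x\,fU^{-1-\ep}$ for functions of the
Feynman parameters and using Eq.~(\ref{eq:pf}), we find
\begin{align}
E_1^0&=2t_1\Bigl\langle\frac{y+z}x\Bigr\rangle_{\tn,1},\nonumber\\
E_1^1&=-\frac{2t_1\Delta}{1-\kappa_1}\left[
\Bigl\langle\frac z{x-x'}\Bigr\rangle_{\ta,2}
-\Bigl\langle\frac{z-y}x\Bigr\rangle_{\tn,1}\right],\nonumber\\
E_1^2&=-t_1\Delta\left[\Bigl\langle\frac yx\Bigr\rangle_{\tn,1}
+\Bigl\langle\frac y{x+2z}\Bigr\rangle_{\tn,2}
-\Bigl\langle\frac y{z'}\Bigr\rangle_\tg\right].
\label{eq:E}
\end{align}
The rapidity cut means $x>\xi_1$ for the weight $1/x$ and $z'>\xi_1/2$ for the
weight $1/z'$.

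Consider first these two weights. Put $(x,y,z)=(s,u,\bar u)/(1+s)$ for type n,
and the same with $z'$ in place of $x$ for type g. Then
\begin{gather}
-t_1\Bigl\langle\frac{(y,z)}x\Bigr\rangle=t_1\Gamma(1+\ep)\int
\frac{ds}{s(1+s)^{1-2\ep}}\int du\,\frac{(u,\bar u)}{Q(u)^{1+\ep}},\nonumber\\
Q_\tn=s^2+su\Delta+u\bar ut_1,\qquad Q_\tg=s(ut_2-4\bar u-i0)+u\bar ut_1 .
\end{gather}
For $s\to0$, the $u$ integral times $t_1\Gamma(1+\ep)$ tends to
\begin{equation}
-\frac{t_1^{-\ep}}\ep+\frac{1+\zeta_2\ep^2}\ep\left(Q(1)^{-\ep},Q(0)^{-\ep}\right).
\end{equation}
We integrate this limit over $s<1$ in $d$ dimensions. The subtracted remainder
is finite and is evaluated at $\ep=0$, as follows.

For the difference $z-y$, we use $t_1(\bar u-u)=\partial_uQ-cs$, with $c=\Delta$
for type n and $c=4+t_2$ for type g. This gives $cC$ and an integral of
$\ln[Q(1)/Q(0)]$. The remainder is $\Delta C^\tn+\Li(1-\Delta)+L^2/2$ for type n
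and $(4+t_2)C^\tg$ for type g.

For the sum $y+z$, we use $1/[s(1+s)]=1/s-1/(1+s)$. The remainder is $t_1C$ plus
the $\eta^0$ term of ${\cal M}=t_1\int ds\,s^{\eta-1}\int du/Q$. Rescaling
$s=u\sigma$ for type n and integrating over $s$ for type g gives
\begin{align}
{\cal M}_\tn&=\frac1\eta\int_0^\infty d\sigma\,\sigma^{\eta-1}\,
{}_2F_1\left(1,\eta;1+\eta;1-\frac{\sigma(\sigma+\Delta)}{t_1}\right),\nonumber\\
{\cal M}_\tg&=\frac{\pi t_1^\eta}{\sin\pi\eta}\int du\,(u\bar u)^{\eta-1}
(ut_2-4\bar u-i0)^{-\eta}.
\end{align}
At fixed $\sigma$, ${}_2F_1/\eta=1/\eta-\ln[\sigma(\sigma+\Delta)/t_1]
+{\cal O}(\eta)$. It tends to $1/\eta-\zeta_2\eta-\ln(\sigma\Delta/t_1)$ for
small $\sigma$ and to $(t_1/\sigma^2)^\eta\pi/\sin\pi\eta$ for large $\sigma$.
The $\eta^0$ terms are therefore $(\ln^2t_1-L^2)/2-\zeta_2$ for type n and
$\ln(t_1/t_2)\ln[t_1/(-4-i0)]$ for type g. Altogether,
\begin{align}
-t_1\Bigl\langle\frac{y+z}x\Bigr\rangle_\tn&=\frac{2t_1^{-\ep}}\ep\ln\xi_1
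-\frac{\Delta^{-\ep}}{\ep^2}-\frac1{2\ep^2}-\frac52\zeta_2
+\frac{\ln^2t_1-L^2}2+t_1C_1^\tn,\nonumber\\
-t_1\Bigl\langle\frac{z-y}x\Bigr\rangle_\tn&=\frac{\Delta^{-2\ep}}{2\ep^2}
+\frac{\zeta_2}2+\Li(1-\Delta)+\Delta C_1^\tn,\nonumber\\
-t_1\Bigl\langle\frac y{z'}\Bigr\rangle_\tg&=\frac{t_1^{-\ep}}\ep\ln\frac{\xi_1}2
-\frac{t_2^{-\ep}}{\ep^2}-\zeta_2+\frac12\ln\frac{t_1}{t_2}\ln\frac{t_1}{-4-i0}
-2(1-\kappa_1)C^\tg .
\end{align}

For the integral of type a, the variables used for $I_i$ give
\begin{equation}
\Bigl\langle\frac z{x-x'}\Bigr\rangle_{\ta,2}=-\Gamma(1+\ep)\int\frac{du}{1-2u}
\int_0^\infty d\sigma\,\frac{\sigma^{-1-\ep}(1+\sigma)^{2\ep-1}}
{(\sigma w_2+u\Delta)^{1+\ep}} .
\end{equation}
We write $(1+\sigma)^{2\ep-1}=1-\sigma/(1+\sigma)+{\cal O}(\ep)$. The first term
gives a beta function. The second gives the finite principal-value integral
$\int du\,\ln(u\Delta/w_2)/[(1-2u)f]$, with $f=u\Delta-w_2$. The latter is
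reduced by $t_1/[(1-2u)f]=4/(1-2u)+(f'+\Delta)/f$. Using
$\int du\,\ln u/(1-2u)=-3\zeta_2/4$ and $\int du\,(\ln w_2)/u=\theta_2^2/2$, we
find
\begin{align}
t_1\Bigl\langle\frac z{x-x'}\Bigr\rangle_{\ta,2}={}&-\frac{t_1}\Delta
\left[\frac{\Delta^{-2\ep}}{2\ep^2}-\frac32\zeta_2-\frac{\theta_2^2}2\right]
\nonumber\\
&-2\zeta_2-\Li(1-\Delta)-\frac{\theta_2^2}2-\Delta C_2^\ta .
\end{align}

In the last integral, we put $(x,y,z)=(\sigma\bar u,1,\sigma u)/(1+\sigma)$ and
integrate over $\sigma$. With $f=\tilde w_2-\bar u^2$,
\begin{equation}
\Bigl\langle\frac y{x+2z}\Bigr\rangle_{\tn,2}=\int\frac{du}{1+u}
\left[\frac{1/\ep-2\ln(\tilde w_2/\bar u)}{\tilde w_2}
+\frac{\ln(\tilde w_2/\bar u^2)}f\right].
\end{equation}
Here, $t_1/[(1+u)f]=1/(1+u)-(f'/2+1-\kappa_1)/f$, and
\begin{align}
\int\frac{du}{1+u}\ln\frac{\tilde w_2}{\bar u^2}
&=L\ln2+\Li(1-\varrho_2)-\Li\Bigl(1-\frac{t_2}\Delta\Bigr)+\Li\Bigl(\frac12\Bigr),
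\nonumber\\
\int du\,\frac{f'}f\ln\frac{\tilde w_2}{\bar u^2}
&=\zeta_2-\Li\Bigl(1-\frac1\Delta\Bigr)+\frac{\ln^2t_2-L^2}2
+2\Li\Bigl(1-\frac\Delta{t_2}\Bigr).
\end{align}
In terms of $\Lambda_i=-\ln\varrho_i/(1-\varrho_i)$ and
$\Lambda_i'=\Li(1-\varrho_i)/(1-\varrho_i)$, this yields
\begin{align}
t_1\Bigl\langle\frac y{x+2z}\Bigr\rangle_{\tn,2}={}&\frac{t_1}\Delta
\left[\Lambda_2\left(\frac1{2\ep}-L\right)-\Lambda_2'\right]+\Li(1-\varrho_2)
-\frac12\Li(1-\Delta)\nonumber\\
&+L\ln2-\frac12\ln^22+\frac12\ln^2\frac{t_2}\Delta-\frac14\ln^2t_2
+(1-\kappa_1)C_2^\tn .
\end{align}

Inserting these integrals into Eq.~(\ref{eq:E}), we obtain
\begin{align}
E_i^0={}&-\frac{4t_i^{-\ep}}\ep\ln\xi_i+\frac{2\Delta^{-\ep}+1}{\ep^2}+5\zeta_2
-\ln^2t_i+L^2-2t_iC_i^\tn,\nonumber\\
E_i^1={}&-\frac{2\Delta^{-2\ep}}{\ep^2}+6\zeta_2+2\theta_j^2+2\Delta^2D_i,
\nonumber\\
\sum_iE_i^2={}&\Delta\left[\ln\varrho_1\ln\varrho_2-\zeta_2+4C^\tg\right]
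+\sum_it_j\left[\Lambda_i\left(L-\frac1{2\ep}\right)+\Lambda_i'\right]\nonumber\\
&+\Delta\sum_i\left[\left(2L-\frac1\ep\right)\ln\varrho_i-\Li(1-\varrho_i)
-2C_i^\tn\right].
\label{eq:Eres}
\end{align}

\subsection{Two induced vertices}

If $l$ is the momentum exchanged between the induced vertices, then
\begin{equation}
E^{12}=-2\Delta t_1t_2\int_l\frac{1+\beta}{l^+l^-\,l^2(l-k_1)^2(l+k_2)^2d_q},
\end{equation}
where $1+\beta$ stands for $\langle P,k_1-l,n_1,n_2\rangle/{\cal E}$. This
integral needs no rapidity cut. The identity $(l-k_1)^2+(l+k_2)^2-2d_q=4$ splits
it into two triangles of type n and one of type g. In each of them, $l^2$ has
the parameter called $y$ in Eq.~(\ref{eq:tri}), and $1+\beta$ becomes $y$. The
shift of $l$ has light-cone components with product $-\sigma$, where
$\sigma=\tau x(x+2z)$ for type n and $\sigma=4\tau zz'$ for type g.

We integrate over ${\bf l}_T$, and then over $l^+$ by residues. Apart from a
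term $(i\pi/2)\Gamma(2+\ep)(U+\sigma)^{-2-\ep}$, which is imaginary because
$U+\sigma>0$, this produces the kernel
\begin{equation}
K(U,\sigma)=\Gamma(2+\ep)\,{\rm Re}\int_0^\infty
\frac{d\nu}{(\nu-\sigma)(U+\nu-i0)^{2+\ep}},
\end{equation}
with a principal value at $\nu=\sigma$. We arrive at
\begin{gather}
{\rm Re}\,E^{12}=\frac12\sum_it_jJ_i^\tn-\Delta J^\tg,\nonumber\\
J_i^\tn=\Delta t_i\int d^2x\,yK,\qquad J^\tg=t_1t_2\int d^2x\,yK .
\end{gather}

For $\ep=0$, the integrands are projectively invariant. We set $y=1$ and let the
other two parameters range over $(0,\infty)$, renaming $z'$ as $x$ for type g.
Both $U=U_0+U_1z$ and $\sigma=\sigma_0+\sigma_1z$ are linear in $z$. With
$r=U/\sigma$, we have $\sigma^2K=-\frac d{dr}[\ln|r|/(1+r)]$, and hence
\begin{equation}
\int_0^\infty dz\,K=\frac1{\sigma_1U_0-\sigma_0U_1}
\left[\frac{\ln|r|}{1+r}\right]_{r=U_0/\sigma_0}^{r=U_1/\sigma_1}.
\end{equation}
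The denominator is $\tau x^2(4+t_j+2x)$ for type n and $4\tau t_2x^2$ for type
g. The $x$ integral diverges only at $x=0$. For $x>x_0$ with $x_0\ll1$, we take
the boundary values of $r$ as integration variables and find
\begin{align}
J^\tn_{i,>}&=\int_0^{\Delta/(\tau x_0)}dr\,\frac{\ln r}{1+r}+N_i
-\frac1{1-\varrho_i}\int_{t_i/(2\tau x_0)}^{\Delta/(\tau x_0)}dr\,\frac{\ln r}r,
\nonumber\\
J^\tg_>&=\int_{-1/\tau}^{t_1/(4\tau x_0)}dr\,\frac{\ln|r|}{1+r}.
\end{align}
For $x<x_0$, we have $z\sim x$ and $\sigma\ll U$. There,
$K=\Gamma(2+\ep)U^{-2-\ep}[\ln(U/\sigma)+\psi(1)-\psi(2+\ep)]$, so that
\begin{align}
J^\tn_{i,<}&=\Gamma(1+\ep)\Delta^{-\ep}\int_0^{x_0}\frac{dx}{x^{1+\ep}}
\left[\ln\frac\Delta{\tau x}-\ep\zeta_2-\Lambda_i+\ep\Lambda_i'\right],\nonumber\\
J^\tg_<&=\Gamma(1+\ep)\,t_2^{-\ep}\int_0^{x_0}\frac{dx}{x^{1+\ep}}
\ln\frac{t_1}{4\tau x}.
\end{align}
The dependence on $x_0$ cancels in the sums, which are
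\begin{align}
J_i^\tn&=\frac1{\ep^2}\left(\frac{\Delta^2}\tau\right)^{-\ep}
+\Lambda_i\left[\frac1\ep-\ln\frac{\Delta^2}\tau-\frac{\ln\varrho_i}2\right]
-\Lambda_i'+\zeta_2+N_i,\nonumber\\
J^\tg&=\frac1{\ep^2}\left(\frac{t_1t_2}{4\tau}\right)^{-\ep}-\zeta_2
+\Li\left(1-\frac1\tau\right).
\label{eq:J}
\end{align}

\subsection{Sum of the diagrams}

Let ${\cal R}_i$ denote the term proportional to $\omega(t_i)$ in
Eq.~(\ref{eq:master}). Equations (\ref{eq:qcd}), (\ref{eq:Eres}), and
(\ref{eq:J}) combine to
\begin{align}
V_i^\tn+E_i^0+\frac{2{\cal R}_i}{C_A}&=\frac1\ep+\frac{\Delta^{-2\ep}}{\ep^2}
+\frac{2t_i^{-\ep}}\ep\ln\tau+Y_i,\nonumber\\
B_i^1+E_i^1&=-\frac{2\Delta^{-2\ep}}{\ep^2}+X_i,\nonumber\\
{\rm Re}\Bigl(B^2+\sum_iE_i^2+E^{12}\Bigr)
&=-\frac2{\ep^2}\left(\frac{\Delta^2}\tau\right)^{-\ep}+W .
\end{align}
The cuts $\xi_i$ cancel in the first line. In the second line, we used
$\Delta-4-t_j=-2(1-\kappa_i)$. In the third line, the massless triangle $C^\tg$
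and the poles proportional to $\ln\varrho_i$ cancel, and we used
$\Delta-t_j/[2(1-\varrho_i)]=2/(1-\varrho_i)$.

With the weights of Eq.~(\ref{eq:color}), all poles multiplying $C_F$ and $C_A$
cancel, and $C_\HH(\ln\tau-1)/\ep$ remains. The pole $\beta_0/\ep$ of the
self-energies is removed by coupling renormalization. This completes the
derivation of Eq.~(\ref{eq:result}).

\section{\label{sec:lim}Limiting cases}

For $t_{1,2}\to0$, we have $C^\ta\to-3\zeta_2/4$ and
$C_i^\tn\to-\frac14\ln^2(t_i/4)-\frac54\zeta_2$, so that
\begin{equation}
f_F\to\frac{\pi^2}2-10,\qquad
f_A\to2+\zeta_2-\frac12\sum_i\ln^2\frac{t_i}{M^2},\qquad
f_\HH\to2-\frac32\zeta_2+2\ln2 .
\label{eq:onshell}
\end{equation}
In this limit, the amplitude in Eq.~(\ref{eq:def}) factorizes into two splitting
amplitudes and the amplitude of $g+g\to\HH$. For an incoming gluon and small
momentum fraction $x$, the real part of the one-loop splitting amplitude
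\cite{Split} and the impact factor \cite{FL,DS} are, respectively,
\begin{equation}
C_At^{-\ep}\left(-\frac1{\ep^2}-\frac2\ep\ln x+2\zeta_2\right),\qquad
c_g=C_At^{-\ep}\left(-\frac2{\ep^2}+3\zeta_2\right)-\frac\Pi2 .
\end{equation}
The rapidity interval is $\ln[M/(x\sqrt t)]$. Before coupling renormalization,
${\cal V}$ must therefore tend to the on-shell correction ${\cal V}_{gg}$ plus
\begin{equation}
\sum_i\left\{C_A\left[\frac{M^{-2\ep}}{\ep^2}-\frac12\ln^2\frac{t_i}{M^2}
-\zeta_2\right]+\frac{\Pi(t_i)}2\right\}.
\end{equation}
The logarithms match, and Eq.~(\ref{eq:onshell}) implies
\begin{align}
{\cal V}_{gg}&=\Gamma(1+\ep)M^{-2\ep}\left(-\frac{2C_A}{\ep^2}-\frac{C_\HH}\ep
+2D\right),\nonumber\\
D&=C_F\left(\frac{\pi^2}4-5\right)+C_A\left(1+\frac{5\pi^2}{12}\right)
+C_\HH\left(1-\frac{\pi^2}8\right).
\end{align}
These are the collinear-parton-model constants of Ref.~\cite{PCGMM} for both
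color states. If gluon 2 is replaced by a photon, the finite $C_A$ term at
$\tau=1$ is $(Y_1-V_1-B)/2+X_1/4$. The same procedure, applied to one leg, then
gives $D=C_F(\pi^2/4-5)+C_A(3/2+\pi^2/12)$, in agreement with Ref.~\cite{MMP}.

For $t_1=t_2=t\to\infty$, we have $tC^\ta\simeq-\ln t-2$ and $t\Omega^\ta\to1$,
which gives $f_F\to-9$. This is the sum of the light-cone coefficient $-3$
\cite{Braaten} and the correction $-6$ to the pseudoscalar decay constant
\cite{BF}.

For $t_2\to0$ at fixed $\rho=t_1/M^2$, we find
\begin{equation}
f_F+4\to-\frac{6+10\rho}{1+2\rho}-\frac{4\rho(2+3\rho)}{(1+2\rho)^2}L
+\frac{6\rho h_1}{1+\rho}+(4\rho-2)C_1^\ta-2C_2^\ta .
\end{equation}
After adding $3\ln t_1$ to account for the different normalization of the pole,
this has the same $\rho$ dependence as Eq.~(19) of Ref.~\cite{Nef1}. The
constant printed there is larger by 2; ours is the one required by the two
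limits above. The terms of $f_A$ that are linear in logarithms,
$2\rho L/(1+\rho)-2\rho^2\ln t_1/(1+\rho)^2$, also agree with Ref.~\cite{Nef1}.
We have not made a complete comparison of the remaining terms, which are given
there in a different rapidity scheme.

A feature that requires two off-shell gluons appears for $t_1=t_2=t\gg M_T^2$,
where ${\bf k}_{1T}$ and ${\bf k}_{2T}$ are nearly opposite. All terms except
$W$ grow at most like $\ln^2t$, while $W$ grows linearly:
\begin{equation}
{\cal V}\simeq\left(C_A-\frac{C_\HH}2\right)\frac t{m^2}
\left[\zeta_2-\Li\left(1-\frac1\tau\right)
+\int du\,\frac{\bar u\ln(\tau/u)}{(\tau+u)(1+u)}\right].
\label{eq:growth}
\end{equation}
The bracket is positive and equals $\pi^2/12+2\ln2$ at $p_T=0$. The origin of
the growth is the diagram $E^{12}$, in which the large transverse momentum can
pass directly between the induced vertices without entering the heavy-quark
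line. The Born vertex is thus no longer a good approximation once
$\alpha_st\gtrsim m^2$ at $p_T\sim M$.

\section{\label{sec:xs}The partonic cross section at NLO}

The real correction is due to $R+R\to\HH+g(k_3)$, which is also the subprocess
considered at tree level in Ref.~\cite{Prokhorov}. We give its amplitude in our
conventions. Let $q_{1,2}=k_{1,2}$ and $q_3=-k_3$, and let $e_3$ be the
polarization of the emitted gluon. Define $\Delta_k=k^2-2P\cdot k$ and
$T(e,k;e')=\langle Pkee'\rangle/\Delta_k$. The three-gluon and induced vertices
combine into the currents
\begin{equation}
{\cal J}_{rs}=-\frac1{(q_r+q_s)^2}\left\{\left[2e_r\cdot q_s
+\frac{q_s^2\,e_r\cdot e_s}{e_s\cdot q_r}\right]e_s+(e_r\cdot e_s)\,q_r
-(r\leftrightarrow s)\right\}.
\end{equation}
In the normalization in which the Born amplitude is
${\rm Tr}[\{T^{c_1},T^{c_2}\}{\cal C}]\,T(n_1,k_1;n_2)$, the emission amplitude
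is
\begin{align}
g\sum_{(rst)}{\rm Tr}[T^{c_r}T^{c_s}T^{c_t}{\cal C}]\biggl\{&
T({\cal J}_{rs},q_r+q_s;e_t)+T(e_r,q_r;{\cal J}_{st})\nonumber\\
&-\frac{[\![\hat e_r(\hat P-\hat q_r+1)\hat e_s(\hat q_t-\hat P+1)\hat e_t]\!]}
{\Delta_{q_r}\Delta_{q_t}}\biggr\},
\label{eq:real}
\end{align}
summed over the permutations of $(123)$. Each curly bracket vanishes for
$e_3\to q_3$, because ${\cal J}_{3s}\to-e_s$ up to a term along $q_3+q_s$.

We attribute to the subprocess the rapidity interval $|y_3-y|<y_0$, with
$e^{y_0}\gg\tau$. The Regge terms of Eq.~(\ref{eq:def}) over this interval add
$y_0[\omega(t_1)+\omega(t_2)]$ to ${\cal V}$. At fixed $t_{1,2}>0$, the only
singularity of the emission is the soft one. Let $\eta=y_3-y$, and let $\phi$ be
the angle between ${\bf k}_{3T}$ and ${\bf p}_T$. The eikonal factor of the two
adjoint charges along $n_{1,2}$ and of the pair is
\begin{equation}
\frac{g^2}{k_{3T}^2}\left[4C_A+C_\HH\left(\frac{2p_T\cos\phi}{\cal N}
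-\frac{M^2}{{\cal N}^2}\right)\right],\qquad
{\cal N}=M_T\cosh\eta-p_T\cos\phi .
\end{equation}
Its integral over $k_{3T}<k_0$ equals $-a_sk_0^{-2\ep}/\ep$ times the $\eta$
integral of the azimuthal average of the square bracket.

In $d$ dimensions, the average of $\cos^{2n}\phi$ is $(1/2)_n/(1-\ep)_n$. We
expand in $w=p_T^2/M_T^2$ and neglect terms exponentially small in $y_0$. The
coefficient of $C_\HH$ is then
\begin{align}
&2\sum_{n\ge1}\frac{(n-1)!\,w^n}{(1-\ep)_n}
-2(1-w)\sum_{n\ge0}\frac{n!\,w^n}{(1-\ep)_n}\nonumber\\
&\qquad=2\left\{\ln\tau-1-\ep\left[\ln\tau+\Li(1-\tau)\right]\right\}
+{\cal O}(\ep^2).
\end{align}
The same integral occurs in transverse-momentum resummation for heavy quarks
\cite{CGT}. Its pole cancels that of Eq.~(\ref{eq:result}), and the pole of the
$C_A$ term cancels that of the trajectories. For $k_0\to0$, we thus obtain
\begin{equation}
d\hat\sigma^{\rm NLO}=d\hat\sigma^{\rm LO}\left(1+\frac{\alpha_s}{2\pi}{\cal K}\right)
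+d\hat\sigma(R+R\to\HH+g)\Big|_{k_{3T}>k_0,\ |y_3-y|<y_0},
\label{eq:nlo}
\end{equation}
where the last term is evaluated from Eq.~(\ref{eq:real}) in four dimensions and
\begin{align}
{\cal K}={}&C_Ff_F+C_A\left[f_A+2y_0\ln\frac{k_0^4}{t_1t_2}\right]
+\frac12\sum_i\bar\Pi(t_i)\nonumber\\
&+C_\HH\left[f_\HH+(\ln\tau-1)\ln\frac{k_0^2}{m^2}+\ln\tau+\Li(1-\tau)\right].
\end{align}
Equation~(\ref{eq:nlo}) is finite, and its dependence on $k_0$ cancels between
the two terms. Through this order, the $\mu$ dependence of $\bar\Pi$ cancels
that of $\alpha_s^2(\mu)$ in $d\hat\sigma^{\rm LO}$. Radiation outside the
interval belongs to the unintegrated gluon distribution functions, which must be
defined with the same rapidity boundaries and impact-factor convention.

\section{\label{sec:con}Conclusion}

We extended the $k_T$-factorization description of the ${}^1S_0^{(1)}$ and
${}^1S_0^{(8)}$ channels from LO to NLO at the partonic level, with both gluons
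off shell. The one-loop vertex is given by Eq.~(\ref{eq:result}) and the finite
cross section by Eq.~(\ref{eq:nlo}). Both hold for any heavy flavor. The
rapidity and infrared divergences cancel as required, and the on-shell limit
reproduces the known coefficients of all three color structures. We also found
that the relative correction is enhanced by a power for nearly opposite gluon
transverse momenta, see Eq.~(\ref{eq:growth}).

An NLO determination of the $J/\psi$ NMEs would require in addition the
${}^3S_1$ and ${}^3P_J$ channels and unintegrated gluon distributions of
matching accuracy. These are not provided here.

\end{document}
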